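\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Spin}{Spin}

\title{Coxeter Groups and Small Hyperbolic Manifolds\\ in Dimensions Seven and Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reduction modulo $4$ is used to find torsion free subgroups of small index in two hyperbolic Coxeter groups. This gives an orientable cusped $7$-manifold of volume $21.98\ldots$ and an orientable cusped $8$-manifold with Euler characteristic $8$, each apparently the smallest known in its dimension. The second has the smallest possible volume among all congruence arithmetic hyperbolic $8$-manifolds, compact or not.
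\end{abstract}

\section{Introduction}

The volume of an even dimensional hyperbolic manifold is proportional to its Euler characteristic, so a manifold with $|\chi|=1$ is as small as it can be. Surfaces of this kind are classical, and $4$-manifolds were found by Ratcliffe and Tschantz \cite{RT00}. Working with torsion free subgroups of Coxeter groups, Everitt \cite{Everitt} obtained a $4$-manifold with $\chi=1$, a $5$-manifold of volume $14\zeta(3)$ and a $6$-manifold with $\chi=-16$. The last two figures have since come down to $7\zeta(3)/4$ in \cite{RT04} and to $\chi=-1$ in \cite{ERT}.

Much less is known above dimension six. The $8$-manifolds of \cite{RT97,EH,IMM} cover the orbifold of $\mathrm{PO}_{1,8}\Z$, and \cite[Problem 9.8]{ERT} asks for a smallest such cover. The Euler characteristic of this group has numerator $17$, so all its manifold covers have $\chi$ divisible by $17$. A general construction of Belolipetsky and Emery \cite{BE} gives a $7$-manifold of volume about $42504$ and an $8$-manifold with $\chi=3171350$.

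In this paper we construct an orientable cusped $7$-manifold of volume $21.98\ldots$ (Theorem \ref{seven}) and an orientable cusped $8$-manifold with $\chi=8$ (Theorem \ref{eight}). We know of no smaller example in either dimension. We then prove that \emph{$8$ is the least Euler characteristic of a congruence arithmetic hyperbolic $8$-manifold} (Theorem \ref{minimal}). This does not decide whether there is a hyperbolic $8$-manifold with $\chi=1$. It does show, together with Proposition \ref{arith}, that an arithmetic one would have to come from a non-congruence subgroup of one explicit Coxeter group.

The construction starts from the subgroup of order $17$ in $\Sp_8(2)$. The closest earlier work is that of Long \cite{Long}, who followed Conder and Maclachlan \cite{CM} in studying the Coxeter group $[5,3,3,3]$. He obtained closed $4$-manifolds by pulling back a subgroup of order $17$ of $\Sp_4(4)$ and passing to index two. The same recipe, with a further index two for orientation, gives $\chi=16$ in dimension eight. We pull back instead the whole normaliser, of order $136$. This brings in new involutions, and a Gauss sum modulo $4$ shows how to avoid them. The lower bound begins with the analysis of Prasad's volume formula by Belolipetsky \cite{Belo} and Emery \cite{Emery}, and continues with finite group theory. No computer search is used.

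The two Coxeter groups are described in \S\ref{coxeter}. A family of subgroups is set up in \S\ref{subgroups}, and \S\ref{involutions} gives a criterion for them to be torsion free. Volumes are the subject of \S\ref{volume}, the examples are in \S\ref{examples}, and the lower bound is in \S\ref{congruence}.

\section{Coxeter groups}\label{coxeter}

Let $\Gamma_7$ and $\Gamma_8$ be the Coxeter groups with symbols
\[
\setlength{\unitlength}{1pt}
\begin{picture}(340,52)
\multiput(10,46)(22,0){6}{\circle{6}}
\multiput(13,46)(22,0){5}{\line(1,0){16}}
\put(54,43){\line(0,-1){16}}\put(54,24){\circle{6}}
\put(54,21){\line(0,-1){16}}\put(54,2){\circle{6}}
\put(90,12){$\Gamma_7$}
\multiput(176,46)(22,0){8}{\circle{6}}
\multiput(179,46)(22,0){7}{\line(1,0){16}}
\put(242,43){\line(0,-1){16}}\put(242,24){\circle{6}}
\put(285,12){$\Gamma_8$}
\end{picture}
\]
so that the three arms at the branch node have $2,2,3$ and $1,3,4$ further nodes respectively. For $n=7,8$, the group $\Gamma=\Gamma_n$ is generated by the reflections in the faces of a cusped simplex of finite volume in $\HH^n$ \cite[\S6.9]{Humphreys}. Write $\Gamma^+$ for its orientation preserving subgroup.

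The group $\Gamma$ acts faithfully on its root lattice $L=L_n$, an even lattice of signature $(n,1)$. We write $b$ for the bilinear form and $q(x)=\frac12b(x,x)$, so roots have $q=1$. Then
\[
L_n=E_{n-1}\perp U,\qquad U=\Z e+\Z f,\quad q(e)=q(f)=0,\quad b(e,f)=-1,
\]
and $L_7,L_8$ have determinants $-3,-2$. The translations in the affine subgroup $\tilde E_{n-1}$ of $\Gamma$ are the maps
\[
t_\mu(x)=x+b(x,e)\mu-b(x,\mu)e-q(\mu)b(x,e)e\qquad(\mu\in E_{n-1}),
\]
and they lie in $\Gamma^+$. When $n=8$ we also have $L_8=E_8\perp\Z v$ with $q(v)=-1$. Let $z\in W(E_8)$ and $\iota\in W(E_7)$ be the involutions in $\Gamma_8$ that act as $-1$ on these summands $E_8$ and $E_7$, and trivially on their complements. As $\iota$ inverts the translations, each $t_\mu\iota$ is an involution.

Let $G$ be the orthogonal group of $q$ on $L/2L$. For $n=7$ it is $\Or_8^-(2)$, of order $2^{13}\,3^4\,5\cdot7\cdot17$. For $n=8$ the form $b$ has a one dimensional radical modulo $2$, spanned by $v$, and $G\cong\Sp_8(2)$ has order $2^{16}\,3^5\,5^2\,7\cdot17$. Facts about the subgroups and Schur multipliers of these groups are taken from \cite{Atlas}. Let $\Gamma(2)$ be the kernel of $\Gamma\to G$, and put $\Gamma^+(2)=\Gamma^+\cap\Gamma(2)$.

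\begin{lemma}\label{onto}
The map $\Gamma\to G$ is onto. The group $\Gamma_8^+$ also maps onto $G$, while $\Gamma_7^+$ is the preimage of the simple subgroup $\Omega_8^-(2)$ of index two.
\end{lemma}

\begin{proof}
For $n=8$, the image of $W(E_8)$ is the stabiliser $\Or_8^+(2)$ of the hyperplane $E_8/2E_8$, a maximal subgroup of $G$. The remaining generator moves this hyperplane.

For $n=7$, a subgroup $W(E_7)$ embeds in $G$. Indeed only its centre could act trivially, and then $E_7$ would split off $L_7$, whose determinant is odd. The image fixes the nonsingular vector spanning the radical of $E_7/2E_7$. Comparing orders, it is the whole stabiliser $2\times\Sp_6(2)$, which is maximal in $G$. The group $\Gamma_7$ fixes no non-zero vector modulo $2$, as $b$ is non-degenerate there.

The last sentence holds because $\Sp_8(2)$ is simple and reflections lie outside $\Omega_8^-(2)$.
\end{proof}

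\section{Subgroups of level four}\label{subgroups}

Let $K$ be the unramified extension of $\Q_2$ of degree $8$, with ring of integers $\OO$ and Frobenius automorphism $\sigma$. Put $\bar x=\sigma^4x$ and let $F$ be the fixed field of $\sigma^4$. Traces $\Tr_K$ and $\Tr_F$ are taken to $\Q_2$. Let $M$ be the $\Z_2$-lattice $\OO$ with
\[
q(x)=\Tr_F(x\bar x),\qquad b(x,y)=\Tr_K(x\bar y).
\]
It is even and unimodular. Modulo $2$ the form $q$ has $1+7\cdot17=120$ zeros, so it is of minus type, as is that of $E_6\perp U$. Rank and type classify even unimodular $\Z_2$-lattices, so we may identify
\[
L_7\otimes\Z_2=M,\qquad L_8\otimes\Z_2=M\perp\Z_2r,\quad q(r)=3.
\]
References to $r$ are to be ignored when $n=7$.

Let $Z\subset\OO$ be the group of $17$th roots of unity. The group $B=Z\rtimes\langle\sigma\rangle$, of order $136$, acts by isometries on $M$. Letting it fix $r$, we regard it as a subgroup of $\Or(L\otimes\Z_2)$ and also of $G$. Put
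\[
P=\{g\in\Or(L\otimes\Z_2): g\bmod 2\text{ lies in }B\}.
\]
By Lemma \ref{onto}, $\Gamma\cap P$ has index $|G|/136$ in $\Gamma$.

For an endomorphism $g$ of $L\otimes\Z_2$, let $g_M$ be its restriction to $M$ followed by orthogonal projection to $M$. As $K$ is unramified, we can write uniquely $g_M=\sum_{k\in\Z/8}c_k\sigma^k$ with $c_k\in\OO$. If $g\in P$ is congruent to $\zeta\sigma^j$ modulo $2$, with $\zeta\in Z$, then $c_k\in2\OO$ for $k\ne j$, while $c_j=\zeta(1+2a)$ for some $a\in\OO$. Define
\[
\varphi(g)=(a\bmod2,\ j).
\]
Let $Q=\F_{16}\rtimes\Z/8$, with product $(a,j)(a',k)=(a+\sigma^ja',\,j+k)$, and identify $a\in\F_{16}$ with $(a,0)$. Write $\tr$ for the trace $\F_{16}\to\F_2$ and $Y$ for its kernel.

\begin{proposition}\label{hom}
$\varphi$ is a homomorphism $P\to Q$.
\end{proposition}

\begin{proof}
The matrix blocks of $g\in P$ linking $M$ and $r$ vanish modulo $2$. Hence $(gh)_M\equiv g_Mh_M$ and $g_M^*g_M\equiv1$ modulo $4$, where $*$ is the adjoint for $b$. If $h\equiv\zeta'\sigma^k$ and $h_M=\sum c'_l\sigma^l$, then the coefficient of $\sigma^{j+k}$ in $g_Mh_M$ is $c_j\sigma^j(c'_k)$ modulo $4$. This is the multiplication rule in $Q$. Since $(c\sigma^k)^*=\sigma^{-k}\bar c$, the second congruence gives $\bar c_jc_j\equiv1$ modulo $4$. So $a\equiv\bar a$ modulo $2$, that is, $a\bmod 2\in\F_{16}$.
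\end{proof}

\begin{proposition}\label{image}
\begin{enumerate}
\item $\varphi(\Gamma^+(2))=\varphi(\Gamma^+\cap P)\cap\F_{16}=Y$.
\item If $n=8$, every conjugate of $z$ maps to $1\in\F_{16}$, and the involutions $t_{2\mu}\iota$ $(\mu\in E_7)$ map onto $\F_{16}\setminus Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $V=(L/2L)/\langle r\rangle$, identified with $M/2M=\F_{256}$. For $g=1+2X\in\Gamma(2)$, the equation $q(gx)=q(x)$ shows that $\beta_g(x,y)=b(Xx,y)\bmod2$ is alternating. It descends to $V$, and $g\mapsto\beta_g$ is a $\Gamma$-equivariant homomorphism. The form $\beta_g$ determines $X_M$ modulo $2$, and $\varphi(g)$ is the coefficient of $\sigma^0$ in $X_M$. So $\varphi(g)=a(\beta_g)$ for a linear function $a$ on the alternating forms. These are spanned by the
\[
u\wedge w:(x,y)\mapsto b(x,u)b(y,w)+b(x,w)b(y,u),
\]
and we have
\begin{equation}\label{wedge}
a(b)=1,\qquad a(u\wedge w)=\bar uw+u\bar w,\qquad \tr a(u\wedge w)=b(u,w).
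\end{equation}
The last formula shows that $\tr\circ\,\varphi:\Gamma(2)\to\F_2$ is invariant under conjugation by all of $\Gamma$.

Suppose this map is non-trivial on $\Gamma^+(2)$. Then $\Gamma^+$ maps onto a central extension of $\Omega_8^-(2)$ or $\Sp_8(2)$ by $\Z/2$. Both simple groups have trivial Schur multiplier, so the extension splits and $\Gamma^+$ has a subgroup of index two. But $\Gamma^+$ is generated by the products of pairs of adjacent generators, and these have order three. Thus $\varphi(\Gamma^+(2))\subset Y$.

The translation $t_{2\mu}$ lies in $\Gamma^+(2)$ and has form $e\wedge\mu$. The map $w\mapsto\bar ew+e\bar w$ sends $V$ onto $\F_{16}$ and kills $e$. By (\ref{wedge}) it sends $e^\perp$ onto $Y$. As $e$ and $E_{n-1}$ span $e^\perp$, the $\varphi(t_{2\mu})$ fill $Y$. If $g\in\Gamma^+\cap P$ has $\varphi(g)\in\F_{16}$, then $g^{17}\in\Gamma^+(2)$ has the same image. This proves part 1.

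We have $z(x)=-x-b(x,v)v$ with $b(x,v)$ always even, so $\beta_z=b$, and the same holds for each conjugate of $z$. Finally $\beta_\iota=b+e\wedge f$, so $\tr\varphi(\iota)=1$, and the $\varphi(t_{2\mu}\iota)$ fill the coset $\varphi(\iota)+Y$.
\end{proof}

For a subgroup $S$ of $Q$, put
\[
\Pi_S=\{g\in\Gamma^+\cap P:\varphi(g)\in S\}.
\]

\section{Conjugacy of involutions}\label{involutions}

By a theorem of Richardson \cite{Richardson}, each involution in $\Gamma$ is conjugate to one that acts as $-1$ on the span of a set $J$ of simple roots and trivially on the orthogonal complement, where the components of $J$ have type $A_1$, $D_{2k}$, $E_7$ or $E_8$. Let $\rho(g)$ be the rank of $g-1$ on $L/2L$.

\begin{lemma}\label{classes}
Let $g\in\Gamma^+$ be an involution. If $\rho(g)=0$, then $n=8$ and $g$ is conjugate to $z$. If $\rho(g)=4$, then $g$ is conjugate to a product of four distinct commuting generators.
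\end{lemma}

\begin{proof}
Assume that $g$ corresponds to $J$, so that $|J|$ is even. If $\rho(g)=0$, the projections $\frac12(1\pm g)$ preserve $L$. Then $\Z J$ is an orthogonal summand of $L$, so its determinant divides $3$ or $2$. This forces $J$ to have type $E_8$.

Since $g-1\equiv g+1$ modulo $2$, the number $\rho(g)$ is at most the dimension of either eigenspace of $g$. So $\rho(g)=4$ gives $4\le|J|\le5$, and $J$ has type $4A_1$ or $D_4$. In the second case $(1-g)L\subset2D_4^*$, and $2D_4^*/2D_4$ has order $4$, so $\rho(g)\le2$.
\end{proof}

Let $g\in\Or(L\otimes\Z_2)$ be an involution. If two elements $u=x-gx$ and $u+2w$ of the image of $1-g$ are congruent modulo $2$, then $gw=-w$. So $b(u,w)=2b(x,w)$, and $q(u+2w)\equiv q(u)$ modulo $4$. Hence the Gauss sum
\[
\gamma(g)=\text{ the average of }\ i^{\,q(x-gx)}\ \text{ over }x\in L/2L\qquad(i=\sqrt{-1})
\]
is well defined. It depends only on the conjugacy class of $g$.

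\begin{lemma}\label{gauss}
Let $g\in P$ be an involution with $\varphi(g)=(a,4)$. Then $\gamma(g)=-\frac14$ if and only if $a\in\F_4\setminus\F_2$.
\end{lemma}

\begin{proof}
As $gr\equiv r$ modulo $2$, it is enough to average over $x\in M/2M$. Conjugating by an element of $Z$, we may assume $g\equiv\sigma^4$ modulo $2$. An isometry of order two is self-adjoint, so
\[
g_M=c\sigma^4+2(d+D+D^*),\qquad d=\bar d,\quad D\in\OO\sigma+\OO\sigma^2+\OO\sigma^3,
\]
where $c\equiv1+2a$ modulo $4$ and we have lifted $a$ to $F$. Both $b(x,dx)$ and $b(x,(D+D^*)x)$ are even. Putting $y=x+\bar x$, we find modulo $4$ that
\[
b(x,gx)\equiv\Tr_K\big((1+2a)x^2\big)=\Tr_F\big((1+2a)(y^2-2x\bar x)\big)\equiv\Tr_F\big((1+2a)y^2\big)-2q(x).
\]
Therefore
\[
q(x-gx)=2q(x)-b(x,gx)\equiv-\Tr_F\big((1+2a)y^2\big)\pmod4,
\]
and $y$ modulo $2$ is uniformly distributed over $\F_{16}$.

The function $\kappa(y)=\Tr_F(y^2)\bmod4$ depends only on $y\in\F_{16}$. It satisfies $\kappa(y+s)=\kappa(y)+\kappa(s)+2\tr(ys)$. If $y$ has characteristic polynomial $X^4+s_1X^3+s_2X^2+\cdots$ over $\F_2$, then $\kappa(y)=s_1^2+2s_2$. This gives the values
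\[
\begin{array}{c|ccccc}
\text{polynomial}&X^4,\ X^4+1&X^4+X^2+1&X^4+X+1&X^4+X^3+1&(X^5+1)/(X+1)\\\hline
\text{number of }y&2&2&4&4&4\\
\kappa(y)&0&2&0&1&3
\end{array}
\]
so that $\sum_yi^{-\kappa(y)}=4$. Take $s\in\F_{16}$ with $s^2=a$. Then $\tr(ay^2)=\tr(sy)$ and $\kappa(s)=\kappa(a)$, whence
\[
\gamma(g)=\frac1{16}\sum_yi^{-\kappa(y)-2\tr(sy)}=\frac1{16}\sum_yi^{\kappa(s)-\kappa(y+s)}=\frac{i^{\kappa(a)}}4.
\]
By the table, $\kappa(a)=2$ exactly when $a\in\F_4\setminus\F_2$.
\end{proof}

\begin{theorem}\label{criterion}
Let $S$ be a subgroup of $Q$ containing no element $(a,4)$ with $a\in\F_4\setminus\F_2$. If $n=8$, suppose also that $(1,0)\notin S$. Then $\Pi_S$ is torsion free.
\end{theorem}

\begin{proof}
Let $g\in\Pi_S$ have prime order. The group $P$ is an extension of $B$ by a pro-$2$ group, and no rational matrix of size at most $9$ has order $17$. So $g$ is an involution. If $g\in\Gamma(2)$, then Lemma \ref{classes} and Proposition \ref{image} give $n=8$ and $\varphi(g)=(1,0)$, which is excluded.

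Otherwise $g$ reduces to an involution of $B$, and these are all conjugate to $\sigma^4$. Thus $\varphi(g)=(a,4)$ and $\rho(g)=4$. By Lemma \ref{classes}, $g$ is the product of the reflections in four orthogonal roots $\alpha_k$. Then $x-gx=\sum b(x,\alpha_k)\alpha_k$ and $q(x-gx)=\sum b(x,\alpha_k)^2$. Since $\rho(g)=4$, the four linear forms $b(x,\alpha_k)$ are independent modulo $2$. Hence
\[
\gamma(g)=\Big(\frac{1+i}2\Big)^4=-\frac14 .
\]
Lemma \ref{gauss} gives $a\in\F_4\setminus\F_2$, which is also excluded.
\end{proof}

\section{Volume}\label{volume}

The covolumes of our groups were computed in \cite{JKRT}:
\[
\vol(\HH^7/\Gamma_7)=\frac{\sqrt3\,L(4,\chi_{-3})}{860160},\qquad \vol(\HH^8/\Gamma_8)=\frac{\pi^4}{4572288000},
\]
where $L(4,\chi_{-3})=1-2^{-4}+4^{-4}-5^{-4}+\cdots$. In dimension eight the Gauss--Bonnet formula reads $\vol=\frac{16\pi^4}{105}\chi$. Hence
\[
\chi(\Gamma_8)=1/N,\qquad N=|W(E_8)|=2^{14}\,3^5\,5^2\,7 .
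\]

The rest of this section is needed only for the lower bound. We identify $\mathrm{Isom}\,\HH^8$ with $\SO(8,1)$ by $g\mapsto\det(g)g$. An arithmetic lattice $\Pi$ in this group lies in $\SO(q,k)$ for a quadratic form $q$ in nine variables over a totally real field $k$. It is a \emph{congruence} lattice if it contains the image of a congruence subgroup of $\Spin(q,k)$. This is so in particular if it contains a principal congruence subgroup of $\SO(q,k)$.

We recall some facts from \cite{Prasad,BP}, in the form given in \cite[\S2]{Emery}. The lattice $\Pi$ lies in a maximal one $\Delta$. This is the normaliser of the image $\ov\Lambda$ of a group $\Lambda=\Spin(q,k)\cap\prod\PP_v$, where the $\PP_v$ are parahoric subgroups at the finite places. Let $T$ be the set of places where $\PP_v$ is not hyperspecial, and let $k$ have degree $d$, discriminant $D$ and class number $h$. Then
\begin{equation}\label{prasad}
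\chi(\ov\Lambda)=4D^{18}C^d\prod_{j=1}^4\zeta_k(2j)\prod_{v\in T}\lambda_v
=2^{2-4d}\prod_{j=1}^4|\zeta_k(1-2j)|\prod_{v\in T}\lambda_v,
\end{equation}
where $C=\prod_{j=1}^4(2j-1)!/(2\pi)^{2j}=3.946\ldots\times10^{-10}$. Let $q_v$ be the order of the residue field at $v$. By \cite[Table 1]{Emery}, $\lambda_v$ is an integer multiple of $q_v^4+1$, with one exception: if the group is not split at $v$ and $\PP_v$ has type ${}^2D_4$, then $\lambda_v=q_v^4-1$. Finally, the spinor norm embeds $\Delta/\ov\Lambda$ in the group of square classes of $k$ with even valuation outside $T$. So
\begin{equation}\label{index}
[\Delta:\ov\Lambda]\text{ is a power of $2$, and is at most }2^{d+|T|}h.
\end{equation}

\begin{proposition}\label{arith}
Let $\Pi$ be a torsion free arithmetic lattice in $\mathrm{Isom}\,\HH^8$ with $\chi(\Pi)\le7$. Then $k=\Q$, and up to conjugacy one of the following holds:
\begin{enumerate}
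\item[(a)] $T=\emptyset$, $\Delta=\Gamma_8$ and $\ov\Lambda=\Gamma_8^+$;
\item[(b)] $T=\{2,3\}$ with both parahorics of type ${}^2D_4$, $\chi(\Pi)=5$, and $\Delta=\SO(L_7\perp\Z w)$ with $q(w)=2$. Moreover $\chi(\Delta)=2^s\cdot300/N$ for some $s\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The positive integer $\chi(\Pi)$ is a multiple of $\chi(\Delta)$. So no prime greater than $7$ divides the numerator of (\ref{prasad}).

Suppose $d\ge2$. Each ideal class contains an ideal of norm at most $(d!/d^d)\sqrt D$, so $h\le(d!/d^d)^2D\,\zeta_k(2)$. As $\lambda_v>2$, we obtain from (\ref{prasad}) and (\ref{index}) that
\[
\chi(\Delta)\ge4\,(d^d/d!)^2\,D^{17}(C/2)^d .
\]
This exceeds $8$ for $d=2$ and $D\ge17$; for $d=3$ and $4$, where $D\ge49$ and $725$; and for $d\ge5$, by Minkowski's bound $D\ge(d^d/d!)^2$. There remain the quadratic fields with $D=5,8,12,13$. For $D=5$ we have $\zeta_k(-5)=67/630$, and for the others $\zeta_k(-3)=11/120$, $23/60$ and $29/60$ respectively \cite[Table 2]{Emery}. The denominators of the four zeta values in (\ref{prasad}) involve only primes that are at most $7$ or divide $D$ \cite[\S3.7]{Serre}. So $67$, $11$, $23$ or $29$ divides the numerator, a contradiction.

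Thus $k=\Q$ and $\chi(\ov\Lambda)=(2/N)\prod\lambda_p$. Every $p^4+1$ has an odd prime factor, and this is congruent to $1$ modulo $8$, so is at least $17$. Hence $\PP_p$ has type ${}^2D_4$ for all $p\in T$, and $T$ is the set of primes at which the group is not split. The lattice $L_8$ has the same signature as $q$ and is split at every prime, so $|T|$ is even by Hilbert reciprocity.

Rescale $q$ so that its half-determinant is $-\prod_{p\in T}p$ modulo squares. Each $\PP_p$ is then the stabiliser of a lattice $M_p\perp\Z_pw_p$ with $M_p$ even unimodular of rank $8$. For $p\notin T$, the lattice $M_p$ is split and $q(w_p)$ is a unit. For $p\in T$, it is not split and $q(w_p)$ has valuation one. These are the completions of a lattice $L'$, and $\Delta=\SO(L')$. The genus of $L'$ is determined by $T$. It has only one class, as $L'$ is indefinite and the local spinor norms include all units \cite[\S\S102, 104]{OMeara}.

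If $T=\emptyset$ then $L'\cong L_8$, so $\Gamma_8\subset\Delta$. Since $\chi(\ov\Lambda)=2/N$ and $[\Delta:\ov\Lambda]\le2$, we are in case (a).

Suppose $T\ne\emptyset$. Then $5\notin T$, because $13$ divides $5^4-1$. The root lattice $A_4$ embeds in every $M_p$: for $p\ne5$ it is unimodular, while $M_5$ is split of rank $8$. It therefore embeds in a lattice of the genus \cite[\S102]{OMeara}, that is, in $L'$. So $\Delta$ has an element of order $5$, and $5$ divides $[\Delta:\Pi]$. Also $5$ divides $\lambda_p=p^4-1$ for each $p\in T$, whereas $5^3\nmid N$. It follows that $\chi(\Pi)=5$, that $|T|=2$, and that $25\nmid p^4-1$ for $p\in T$. The odd prime factors of $p^2+1$ are congruent to $1$ modulo $4$ and are at most $7$. So $p^2+1$ is $5$ or $10$, and $T=\{2,3\}$.

The lattice $L_7\perp\Z w$ has determinant $-12$ and is not split at $2$. By reciprocity it is not split at $3$ either, so it is $L'$. The last statement follows from (\ref{prasad}) and (\ref{index}), with $\lambda_2\lambda_3=15\cdot80$.
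\end{proof}

\section{Examples}\label{examples}

We shall use the fact that, for any $c\in\F_{16}$,
\begin{equation}\label{fourth}
(c,1)^4=(\tr c,\,4)\quad\text{and}\quad(c,1)^8=(0,0)\quad\text{in }Q.
\end{equation}

\subsection{A $7$-manifold with volume $\frac{27\sqrt3}{2}L(4,\chi_{-3})$}

\begin{theorem}\label{seven}
There is an orientable cusped hyperbolic $7$-manifold of volume
\[
\tfrac{27\sqrt3}{2}\,L(4,\chi_{-3})=21.98\ldots
\]
\end{theorem}

\begin{proof}
Choose $g_0\in\Gamma_7$ congruent to $\sigma$ modulo $2$, and $y\in\F_{16}$ with $y^4=y+1$. The subspace $A=\{0,1,y,y+1\}$ lies in $Y$, is invariant under $\sigma^2$, and meets $\F_4$ in $\F_2$. Put $S=A\,\langle\varphi(g_0)^2\rangle$. By (\ref{fourth}), $S$ has order $16$, and each of its elements of the form $(a,4)$ has $a\in A$. So $\Pi_S$ is torsion free by Theorem \ref{criterion}.

An element of $\Gamma_7\cap P$ whose image $(a,j)$ has $j$ even reduces into $Z\langle\sigma^2\rangle$. This group is generated by squares, so the element lies in $\Gamma_7^+$ by Lemma \ref{onto}. Hence $\Pi_S=\Gamma_7\cap\varphi^{-1}(S)$. By Proposition \ref{image}, $\varphi(\Gamma_7\cap P)$ has order $64$ and contains $S$. Thus
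\[
[\Gamma_7:\Pi_S]=\frac{|\Or_8^-(2)|}{136}\cdot\frac{64}{16}=11612160=\frac{27}2\cdot860160.\qedhere
\]
\end{proof}

\subsection{An $8$-manifold with $\chi=8$}

\begin{theorem}\label{eight}
There is an orientable cusped congruence hyperbolic $8$-manifold with $\chi=8$, and so with volume $128\pi^4/105$.
\end{theorem}

\begin{proof}
Choose $g_0\in\Gamma_8^+$ congruent to $\sigma$ modulo $2$, and put $S=\langle\varphi(g_0)\rangle$. By (\ref{fourth}), $S$ is cyclic of order $8$, and its only involution is $(0,4)$ or $(1,4)$. So $\Pi_S$ is torsion free by Theorem \ref{criterion}. By Lemma \ref{onto} and Proposition \ref{image}, $\varphi(\Gamma_8^+\cap P)$ has order $64$. Thus
\[
[\Gamma_8:\Pi_S]=2\cdot\frac{|\Sp_8(2)|}{136}\cdot\frac{64}8=8N,
\]
and $\chi(\Pi_S)=8$. Finally, $\Gamma_8^+$ is the image of the principal arithmetic group $\Lambda$ of $L_8$, as in case (a) of Proposition \ref{arith}. Since $\Pi_S$ contains all its elements congruent to $1$ modulo $4$, it is a congruence lattice.
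\end{proof}

\section{The smallest congruence $8$-manifolds}\label{congruence}

\begin{theorem}\label{minimal}
Every congruence hyperbolic $8$-manifold, whether or not it is orientable or compact, has $\chi\ge8$. The least volume of such a manifold is therefore $128\pi^4/105$.
\end{theorem}

Throughout this section we suppose that $\Pi$ is a torsion free congruence lattice with $\chi(\Pi)\le7$, and we keep the notation of Proposition \ref{arith}. Put $m=[\Delta:\Pi]$. The odd part of $m$ divides $3^6\,5^3\,7^2$ in case (a), and equals $3^4\,5\cdot7$ in case (b).

Let $\Pi'$ be the closure in $\prod\PP_p$ of the preimage in $\Lambda$ of $\Pi\cap\ov\Lambda$. By strong approximation $\Lambda$ is dense in $\prod\PP_p$. As $\Pi$ is a congruence lattice, $\Pi'$ is open and meets $\Lambda$ in exactly this preimage. Its index divides $m$, with quotient a power of $2$. Since $\PP_p$ is normal in the product, the index of $R_p=\Pi'\cap\PP_p$ in $\PP_p$ also divides $m$.

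We use the following remark twice. If an open subgroup of a profinite group contains a conjugate of an element $g$, then it contains a conjugate of $g$ by an element of any given dense subgroup.

\begin{lemma}\label{odd}
$R_p=\PP_p$ for every odd prime $p$.
\end{lemma}

\begin{proof}
The reductive quotient of $\PP_p$ is $\Spin_9(p)$, except that it is $\Spin_8^-(3)$ for $p=3$ in case (b). The kernel of the quotient map is filtered by irreducible modules, namely the adjoint module of dimension $36$, or in the exceptional case the natural and adjoint modules of dimensions $8$ and $28$. As $p^8\nmid m$, we have $R_p=\PP_p$ as soon as $R_p$ maps onto the reductive quotient. That quotient is perfect, so it is enough for $R_p$ to map onto the simple group $\Omega_9(p)$ or $\Omega_8^-(3)$. Suppose that it does not. Let $\ell\ge17$ be a prime factor of $p^4+1$, so that $\ell\nmid m$.

If $p\ge11$, the image of $R_p$ contains a Sylow $p$-subgroup, and so lies in a proper parabolic subgroup. All of these have index divisible by $\ell$, which is impossible.

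For $p=3,5,7$ we have $\ell=41,313,1201$. We use two facts from the tables of maximal subgroups in \cite[Chapter 8]{BHR}:
\begin{itemize}
\item up to conjugacy, the only maximal subgroup of $\Omega_9(p)$ with order divisible by $\ell$ is $\Omega_8^-(p).2$, of index $p^4(p^4-1)/2$;
\item no proper subgroup of $\Omega_8^-(3)$ has order divisible by $13\cdot41$.
\end{itemize}
The first disposes of $p=5$ and $7$, and the second of $p=3$ in case (b).

This leaves $p=3$ in case (a). Here $3^4$ divides $[\PP_3:R_3]$, and the image of $R_3$ contains $\Omega_8^-(3)$. The index of $\Pi'$ is $[\PP_3:R_3]$ times the index of $\PP_3\Pi'$, so the latter is not divisible by $3^3$. The image of $\Pi'$ in $\Sp_8(2)$ therefore has order divisible by $3^3\cdot17$. The maximal subgroups of $\Sp_8(2)$ of order divisible by $17$ are $\Or_8^-(2)$, $\Sp_4(4).2$ and $L_2(17)$, and the only one in $\Omega_8^-(2)$ is $L_2(16).2$. So the image of $\Pi'$ contains $\Omega_8^-(2)$. The image of $R_2$ is normal in it and has order divisible by $17$, so it too contains $\Omega_8^-(2)$.

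Thus $R_2$ and $R_3$ contain Sylow $7$-subgroups of $\PP_2$ and $\PP_3$, these having order $7$. As $R_p=\PP_p$ for $p\ge5$, the group $\Pi'$ contains a conjugate of every element of order $7$ in $\prod\PP_p$. But $\Gamma_8^+$, and hence $\Lambda$, has elements of order $7$. By the remark, so does $\Pi$, a contradiction.
\end{proof}

Hence $\Pi'=R_2\times\prod_{p>2}\PP_p$, so that $\Pi\cap\ov\Lambda$ is defined by a condition at the prime $2$ alone.

\begin{lemma}\label{frob}
A subgroup of $\Sp_8(2)$ of order $2^s\cdot17$ is conjugate to a subgroup of $B$.
\end{lemma}

\begin{proof}
It is soluble by Burnside's theorem. It acts irreducibly on $\F_2^8$, since $2$ has order $8$ modulo $17$, and so it has no non-trivial normal $2$-subgroup. Its Sylow $17$-subgroup is therefore normal, and we may take this to be $Z$. The normaliser of $Z$ in $\mathrm{GL}_8(2)$ is $\F_{256}^\times\rtimes\langle\sigma\rangle$, and the elements of this that preserve $b$ form $B$.
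\end{proof}

\begin{lemma}\label{caseb}
Case (b) does not occur.
\end{lemma}

\begin{proof}
With $L'=L_7\perp\Z w$, the group $\Delta$ preserves $L'\cap2L'^*=2L_7\perp\Z w$. This gives a homomorphism $\Delta\to\Or_8^-(2)$, which is onto by Lemma \ref{onto}. The corresponding map on $\PP_2$ has a pro-$2$ kernel, and its image is $\Omega_8^-(2)$. By Lemma \ref{odd}, the index of the image of $\Pi$ has the same odd part as $m$, namely $3^4\,5\cdot7$. So this image has order $2^s\cdot17$, which is at most $136$ by Lemma \ref{frob}.

The kernel of $\Delta\to\Or_8^-(2)$ contains a subgroup of order $8$. It is generated by $-1$ on $E_6$ and the reflections in the orthogonal vectors $w+2e$ and $w+2f$. As $\Pi$ is torsion free, $m\ge8\,|\Or_8^-(2)|/136=N/30$. Then $\chi(\Pi)\ge300m/N\ge10$, a contradiction.
\end{proof}

From now on $\Pi\subset\Gamma=\Gamma_8$. Let $\wh\Pi\subset\wh\Gamma$ be the closures in $\Or(L\otimes\Z_2)$. By Lemma \ref{odd}, $\wh\Pi$ is open in $\wh\Gamma$ and $\Pi=\Gamma\cap\wh\Pi$.

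\begin{lemma}\label{kernel}
After conjugation, $\Pi$ is a subgroup of index at most $8$ in $\Gamma\cap P$, and it contains $\Gamma\cap\ker\varphi$.
\end{lemma}

\begin{proof}
The kernel $H$ of $\wh\Gamma\to\Sp_8(2)$ is a pro-$2$ group. Comparing orders, the Sylow $3$-, $5$- and $7$-subgroups of $W(E_8)$ are Sylow subgroups of $\wh\Gamma$. By the remark, $\wh\Pi$ then has no element of order $3$, $5$ or $7$. Since $17\nmid m$, the image of $\Pi$ in $\Sp_8(2)$ has order $2^s\cdot17$. By Lemmas \ref{onto} and \ref{frob} we may assume $\Pi\subset P$. Now $\chi(\Gamma\cap P)=\frac12$, so $\Pi$ has index at most $14$ in $\Gamma\cap P$. This index is a power of $2$, so it is at most $8$.

The group $Z$ is a Sylow $17$-subgroup of $P$. Changing the identification $L\otimes\Z_2=M\perp\Z_2r$ by an element of $P$, we may assume $Z\subset\wh\Gamma$. Let $R$ be the closed normal subgroup of $\wh\Gamma\cap P$ generated by $Z$. It lies in $\ker\varphi$. It also lies in $\wh\Pi$, because $Z$ acts trivially on a set of at most $8$ cosets. As $\wh\Gamma\cap\ker\varphi=Z\,(H\cap\ker\varphi)$, it remains to show that $\varphi$ is injective on $\ov H=H/(H\cap R)$.

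The group $Z$ centralises $\ov H$. By coprime action, $\ov H$ is a quotient of the centraliser $H_0$ of $Z$ in $H$. An element of $H_0$ acts on $r$ by a sign, and on $M$ as multiplication by some $c\in1+2\OO$ with $c\bar c=1$. Such $c$ form a group isomorphic to $\{\pm1\}\times\Z_2^4$. So $H_0$ is a closed subgroup of $\{\pm1\}^2\times\Z_2^4$. The three involutions in this last group act as $-1$ on $r$, on $M$, or on both. Their spinor norms are $3$, $-3$ and $-1$, none of which is a square in $\Q_2$. But the spinor norm is trivial on $\wh\Gamma$, since roots have $q=1$. Thus $H_0$ is torsion free, and $\ov H$ is an abelian pro-$2$ group with at most four generators.

By Proposition \ref{image}, $\varphi$ maps $\ov H$ onto $\F_{16}$, so its kernel there is the Frattini subgroup. The images of the involutions $t_{2\mu}\iota$ span $\F_{16}$, so these involutions generate $\ov H$. Being abelian, $\ov H$ is then elementary abelian, and its Frattini subgroup is trivial.
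\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
By Proposition \ref{image}, $\varphi$ maps $\Gamma\cap P$ onto $Q$, which has order $128$. So Lemma \ref{kernel} gives $\Pi=\Gamma\cap\varphi^{-1}(S)$ for a subgroup $S$ with $|S|\ge16$. Put $A=S\cap\F_{16}$. As $\Pi$ contains neither $z$ nor any $t_{2\mu}\iota$, Proposition \ref{image} shows that $1\notin A$ and $A\subset Y$. In particular $|A|\le4$.

The image of $S$ in $\Z/8$ thus has order at least $4$, and so $\sigma^2A=A$. For $a\in A$, the element $a+a^4\in A$ lies in $\F_2$, because $\tr a=0$. It is not $1$, so $a\in\F_4$. Hence $|A|\le2$. As $|S|\ge16$, we must have $|A|=2$, with $S$ mapping onto $\Z/8$. Then $\sigma$ fixes the non-zero element of $A$, which is therefore $1$. This contradiction shows that $\chi(\Pi)\ge8$, and the bound is attained by Theorem \ref{eight}.
\end{proof}

\end{document}
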